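# The Capacitive Bandwidth of Timed Automata Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacitive bandwidth of a timed language is the number of bits per time unit that its words can carry to an observer of precision $\varepsilon$. For timed automata, its order of growth as $\varepsilon\to0$ is known and decidable. Computing its value has been an open problem.

In this paper, we prove that no algorithm does so. From a Turing machine we construct a timed automaton and two rationals $r_0<r_1$. The capacitive bandwidth at precision $2$ is at least $r_1$ if the machine halts, and at most $r_0$ otherwise. The automaton is deterministic and meager, and has two clocks and one letter. Over arbitrary alphabets, the capacitive bandwidth cannot be approximated within any additive constant.

The reduction starts from the subgroup tests used to refute the Aldous–Lyons conjecture. Its analysis relies on rank bounds for zero-error codes and on the polynomial Freiman–Ruzsa theorem.

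## 1 Introduction

Counting the messages that a receiver cannot confuse is one of the oldest ways to measure information. Shannon [26] did it for noisy channels, and Kolmogorov and Tikhomirov [20] did it for metric spaces, under the name of $\varepsilon$-capacity. For a regular language observed without noise, the resulting rate is effective: it is the logarithm of the spectral radius of an integer matrix [11].

Jacobo Inclán, Degorre and Asarin [19] brought this approach to timed languages, measuring information per time unit. Their *entropic bandwidth* counts the bits needed to describe a timed word with precision $\varepsilon$. Their *capacitive bandwidth* counts the bits that can be transmitted to an observer with this precision. Asarin, Degorre, Dima and Jacobo Inclán [6] raised the problem of computing the bandwidth of an arbitrary timed automaton. As a first step, they proved that it is $O(1)$, $\Theta(\log\frac1\varepsilon)$ or $\Theta(\frac1\varepsilon)$, and called the corresponding automata meager, normal and obese. They later computed the bandwidth of meager automata for sufficiently small $\varepsilon$ [7], and its leading term for obese ones [8]. In [8], the computation of the number of bits per time unit at a precision $\varepsilon$ is stated as the main challenge of this line of work.

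In this paper, we show that **for the capacitive bandwidth the problem has no algorithmic solution**, even an approximate one. The halting problem reduces to distinguishing a bandwidth $\ge r_1$ from a bandwidth $\le r_0$, for given rationals $r_0<r_1$ (Theorem 18). This happens at the fixed precision $2$, for deterministic automata with two clocks and one letter, in each of the three classes. If guards may use rational constants, it happens at every fixed rational precision. Our automata perform no computation: they store two real numbers and repeat them in their event dates. The difficulty lies entirely in choosing the best code among their words.

For comparison, the zero-error capacity of some timing channels has a closed form [21]. The ordinary capacity of finite-state channels is uncomputable [14], because the channel can contain a probabilistic automaton. Uncomputability has recently been established for the quantum capacity [28], also starting from tests on finite permutations, and for Gaussian networks [29]. Group relations were encoded by entropy constraints in the undecidability results [22, 24]. Our setting has one sender, one receiver and no probabilities, and the only noise is a bounded error on dates. It is closest to the Shannon capacity of a finite graph, whose computability is, to our knowledge, still open.

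The proof has three ingredients.

- The two stored numbers form an interval. The automaton can make the distinguishability of two words depend on whether their intervals meet. This splits every code into *clusters*, with one rule inside clusters and another between them.
- Two words are distinguishable as soon as they differ enough *somewhere*, which is a disjunction. We need a conjunction: several prescribed views of the words must *all* differ. We obtain it from graphs whose capacity is small separately and large together, following Haemers [18], Alon [2], and Alon and Lubetzky [3].
- Clusters and conjunctions let us prescribe the sizes of the images of a set of words under letter-to-letter maps. Additive combinatorics [17, 23] shows that, for suitable maps, such a set must come from a finite family of permutations. The sizes can then express a subgroup test, and the theorem of Bowen, Chapman, Lubotzky and Vidick [9, 10] applies.

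Sect. 2 recalls the definitions and states the problem. In Sect. 3, we introduce clustered codes and simulate them by timed automata. In Sect. 4, we simulate subgroup tests by clustered codes. Sect. 5 contains the main theorem and its consequences, and Sect. 6 some perspectives. The two longer proofs are given in full in the Appendix.

## 2 Background and Problem Statement

Logarithms are in base 2, and $[n]=\{1,\dots,n\}$. Graphs are finite, undirected and loopless. A map on letters is extended to words letter by letter.

### 2.1 Information in timed languages

A *timed word* is a sequence $w=(a_1,t_1)\dots(a_n,t_n)$ of letters with dates $0\le t_1\le\dots\le t_n$. Its *duration* is $t_n$. For a timed language $L$, we write $L_T$ for the set of its words of duration at most $T$. The pseudo-distance of [5] between $w$ and $v=(b_1,s_1)\dots(b_m,s_m)$ is
$$
d(w,v)=\max\big(\vec d(w,v),\vec d(v,w)\big),\qquad \vec d(w,v)=\max_i\ \min_{j:\,b_j=a_i}|t_i-s_j|,
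$$
with $\min\emptyset=\infty$.

A set is *$\varepsilon$-separated* if its distinct elements are at distance $>\varepsilon$. Let $\mathcal C_\varepsilon(L_T)$ be the logarithm of the largest size of an $\varepsilon$-separated subset of $L_T$. The *capacitive bandwidth* [19] is
$$
\mathcal{BC}_\varepsilon(L)=\limsup_{T\to\infty}\frac{\mathcal C_\varepsilon(L_T)}{T}.
$$
The entropic bandwidth $\mathcal{BH}_\varepsilon$ is defined in the same way from the smallest $\varepsilon$-nets, and $\mathcal{BC}_{2\varepsilon}\le\mathcal{BH}_\varepsilon\le\mathcal{BC}_\varepsilon$. A language is *meager*, *normal* or *obese* if its bandwidth is respectively $O(1)$, $\Theta(\log\frac1\varepsilon)$ or $\Theta(\frac1\varepsilon)$ as $\varepsilon\to0$.

### 2.2 Timed automata

A *timed automaton* [4] is a finite automaton with finitely many clocks, which start at $0$ and grow with time. Each edge has a letter, a guard and a set of clocks to reset. A guard is a conjunction of comparisons of clocks with natural numbers. The automaton is *deterministic* (a DTA) if it has one initial location, and distinct edges with the same source and letter have incompatible guards.

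### 2.3 Subgroup tests

**Definition 1.** A *subgroup test* consists of a finite set $S$, a ball $K$ of radius at least $1$ around the identity $1$ in the free group on $S$, and a family $\mathcal D$ of subsets of $K$. A *finite action* assigns to each $s\in S$ a permutation of a finite nonempty set $\Omega$, and thereby makes the free group act on $\Omega$. A point $t\in\Omega$ *passes* the test if $\{g\in K: g\cdot t=t\}\in\mathcal D$. Otherwise it *fails*.

**Theorem 2** ([9, Sect. 7] and [10, Thm. 1.1]). *From a Turing machine $M$ one can compute a subgroup test and a rational $\lambda\in(0,1]$ such that:*

- *if $M$ halts, there is a finite action in which every point passes;*
- *otherwise, in every finite action, at least a fraction $\lambda$ of the points fail.*

In [9], a test is a distribution on finitely many challenges, each depending on finitely many elements of the stabilizer of a point. To obtain the form above, take a ball $K$ containing all these elements, and let $\mathcal D$ require all the challenges of positive probability.

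### 2.4 The problem

Given a DTA $\mathcal A$, a precision $\varepsilon$ and a rational tolerance $\zeta>0$, the problem is to compute a rational within $\zeta$ of $\mathcal{BC}_\varepsilon(L(\mathcal A))$. We will show that this is impossible already for $\varepsilon=2$.

## 3 Simulating Clustered Codes with Two Clocks

Our reduction goes through an untimed coding problem. A *view* on a finite alphabet is a map from it to a finite set.

**Definition 3.** A *specification* consists of a finite alphabet $\mathcal Y$, a list of at least two *outer views* $F_j$, and equally many *inner views* $G_j$.

A *clustered code of length $n$ with leak $\eta\ge0$* is a finite set $C$, partitioned into *clusters*, with a word $\omega(e)\in\mathcal Y^n$ attached to each $e\in C$. For every $j$ and every value $v$, we require:

- **(out)** at most $2^{\eta n}$ clusters contain an element $e$ with $F_j(\omega(e))=v$;
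- **(in)** each cluster contains at most $2^{\eta n}$ elements $e$ with $G_j(\omega(e))=v$.

Leak $0$ means that elements of different clusters differ in all the outer views, and distinct elements of one cluster differ in all the inner views.

### 3.1 Words that carry an interval

Given a graph $H$ on an alphabet $\Gamma$, two words $\sigma,\sigma'\in\Gamma^n$ are *$H$-adjacent* if $\sigma_t\sigma'_t$ is an edge of $H$ for some position $t$.

**Construction 4.** Let $H_{\rm out}$ and $H_{\rm in}$ be graphs on $\Gamma$. A *frame* is a sequence of *slots* of 6 time units each. It has:

- one outer slot for each ordered pair of symbols forming an edge of $H_{\rm out}$;
- one inner slot for each ordered pair forming an edge of $H_{\rm in}$;
- one spare slot.

Let $\tau$ be the length of a frame. In the slot of an ordered pair, the first symbol plays the role of *probe*. The second plays the role of *outer gap* or *inner gap*, according to the kind of slot. In all other cases, a symbol is *idle*.

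Given $0<\alpha<\beta<1$, the roles produce events at the following dates, counted from the start of the slot.

| role | dates |
|---|---|
| idle | $1+\alpha,\quad 4+\alpha,\quad 5+\beta$ |
| probe | $1+\alpha,\quad 2+\alpha,\quad 4+\alpha,\quad 5+\beta$ |
| inner gap | $\alpha,\quad 4+\beta,\quad 5+\beta$ |
| outer gap | $\beta,\quad 5+\alpha,\quad 5+\beta$ |

For $\sigma\in\Gamma^n$, the one-letter timed word $w(\alpha,\beta,\sigma)$ starts with events at dates $\alpha$ and $\beta$. From date $1$ on, it has $n$ consecutive frames, and the $t$-th frame follows the roles of $\sigma_t$. Its duration is $\tau n+\beta$. Let $L$ be the set of all these words.

**Lemma 5.** *The language $L$ is meager, and one can compute a DTA with two clocks that accepts it.*

*Proof.* Call the clocks $\mathsf x$ and $\mathsf y$. The first event is read with guard $0<\mathsf x<1$ and resets $\mathsf x$. The second is read with guard $\mathsf x>0\wedge\mathsf y<1$ and resets $\mathsf y$. Afterwards, events whose date has fractional part $\alpha$ reset $\mathsf x$, and those with fractional part $\beta$ reset $\mathsf y$. They are read with guards of the respective forms
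$$
\mathsf x=i\ \wedge\ j<\mathsf y<j+1,\qquad\qquad \mathsf y=j\ \wedge\ i<\mathsf x<i+1 .
$$
Such guards determine the date of the event, and distinct ones are incompatible. The integers $i,j$ depend only on the place of the event in its frame and on the symbols of the current and previous frames. So the sequences of these guards form a regular language over a finite alphabet. A deterministic finite automaton for it, preceded by the two initial edges, is the required DTA.

Rounding $\alpha$ and $\beta$ gives an $\varepsilon$-net for $L_T$ of size at most $(T+1)(1+1/\varepsilon)^2|\Gamma|^{T/\tau}$. Hence $\mathcal{BH}_\varepsilon(L)\le(\log|\Gamma|)/\tau$ for all $\varepsilon$. ∎

**Lemma 6.** *For $\sigma,\sigma'\in\Gamma^n$, we have $d\big(w(\alpha,\beta,\sigma),w(\alpha',\beta',\sigma')\big)>2$ if and only if one of the following holds:*

1. *$\sigma,\sigma'$ are $H_{\rm out}$-adjacent, and $[\alpha,\beta]\cap[\alpha',\beta']=\emptyset$;*
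2. *$\sigma,\sigma'$ are $H_{\rm in}$-adjacent, and $\alpha'<\alpha<\beta'$ or $\alpha<\alpha'<\beta$.*

*Proof.* The initial events match each other. In a slot, every role has an event in $(0,2)$ and an event in $(4,6)$. So all events in these two intervals are matched within distance $2$.

It remains to consider a probe event at $2+\alpha$. Events of other slots are at distance more than $2$ from it. There are three cases, according to the role of the second word in this slot.

- If it is idle or a probe, its event at $1+\alpha'$ is a match.
- If it is an inner gap, only the events at $\alpha'$ and $4+\beta'$ may match. Both are too far exactly when $\alpha'<\alpha<\beta'$.
- If it is an outer gap, only the event at $\beta'$ may match. It is too far exactly when $\beta'<\alpha$.

The same holds with the two words exchanged, and every edge has a slot for each of its orientations. ∎

### 3.2 Requiring several differences at once

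Codes subject to several graphs simultaneously were studied in [16]. Here we need to express such a conjunction by a single graph, at a small cost.

**Lemma 7.** *Given an alphabet $\mathcal Y$, an integer $m\ge2$ and a rational $\eta>0$, one can compute an arbitrarily large integer $b$ and a finite set $\Lambda$ of tags with the following property. For any views $F_1,\dots,F_m$ on $\mathcal Y$, one can compute a graph $H$ on $\mathcal Y^b\times\Lambda$ such that, for every $n\ge1$:*

*(a) there is a map $E:\mathcal Y^{bn}\to\Lambda^n$ such that $(\omega,E(\omega))$ and $(\omega',E(\omega'))$ are $H$-adjacent whenever $F_j(\omega)\ne F_j(\omega')$ for all $j$;*

*(b) for each $i$, a set of pairwise $H$-adjacent words of length $n$ on which $F_i(\omega)$ is constant has at most $2^{\eta bn}$ elements.*

Here a word in $(\mathcal Y^b\times\Lambda)^n$ is identified with a pair formed by $\omega\in\mathcal Y^{bn}$ and a word of tags.

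The proof (see Appendix A) associates a prime $p_j$ with each view. Tags contain hash values of $\omega$. At a position where the $j$-th view differs, two hash values are distinguished if their Hamming distance is divisible by none of the *other* primes. If all the views differ, one of them can always distinguish two different hash values. If the $i$-th view does not differ, only distances that are nonzero modulo $p_i$ are usable, and a rank bound over $\mathbb F_{p_i}$ gives (b).

### 3.3 Separated sets ⇔ clustered codes

Fix a specification and a rational $\eta>0$. Apply Lemma 7 to the outer views and to the inner views, with the same $b$ and $\Lambda$. Put $\Gamma=\mathcal Y^b\times\Lambda\times\Lambda$. Let $H_{\rm out}$ be the first graph, applied to the block and the first tag. Let $H_{\rm in}$ be the second, applied to the block and the second tag. Let $L$ and $\tau$ be given by Construction 4.

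For the upper bound we use the standard decomposition behind interval trees.

**Lemma 8.** *From any family of $N\ge1$ closed intervals, one can select at least $N/(1+\log N)$ and partition them into clusters, so that two selected intervals meet if and only if they are in the same cluster.*

*Proof.* Take a median of the left endpoints. The intervals containing it form a cluster of level $0$. At most $N/2$ intervals lie entirely on either side of it. Treat the two sides recursively, increasing the level by one. There are at most $1+\log N$ levels, and intervals in different clusters of the same level are disjoint. Select the level with the most intervals. ∎

**Proposition 9.** *Let $\rho\ge0$. If, for all large $n$, every clustered code of length $n$ with leak $\eta$ has size at most $2^{\rho n}$, then $\mathcal{BC}_2(L)\le\rho b/\tau$.*

*Proof.* Take a $2$-separated set of $N$ words with $n$ frames. By Lemma 6, their sequences $\sigma$ are distinct, so $N\le|\Gamma|^n$. Apply Lemma 8 to their intervals $[\alpha,\beta]$. Attach to each selected word the component $\omega\in\mathcal Y^{bn}$ of its sequence.

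By Lemma 6, sequences from different clusters are $H_{\rm out}$-adjacent, and distinct sequences from one cluster are $H_{\rm in}$-adjacent. Choose one element with $F_j(\omega)=v$ from each cluster that has one. Lemma 7(b) applied to these elements gives (out). Applied inside a cluster, it gives (in). So we have a clustered code of length $bn$ with leak $\eta$, and for large $n$,
$$N\le(1+n\log|\Gamma|)\,2^{\rho bn}.$$
Words of $L_T$ have at most $T/\tau$ frames. Summing over $n$ gives the bound. ∎

The lower bound is a direct construction.

**Proposition 10.** *If, for all multiples $n$ of some $n_0\ge1$, there is a clustered code of length $n$ with leak $0$ and size at least $2^{\rho n}$, then $\mathcal{BC}_2(L)\ge\rho b/\tau$.*

*Proof.* Take such a code of length $bn$, with $n$ a multiple of $n_0$. Add to each $\omega(e)$ its two words of tags from Lemma 7(a), obtaining $\sigma(e)\in\Gamma^n$.

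Assign pairwise disjoint closed subintervals of $(0,1)$, of positive length, to the clusters. For an element $e$, let $\beta(e)$ be the right endpoint of the interval of its cluster. Let $\alpha(e)$ be an interior point of this interval, different for different elements.

The words $w(\alpha(e),\beta(e),\sigma(e))$ are $2$-separated. Indeed, case 1 of Lemma 6 applies between clusters, and case 2 inside a cluster. There are at least $2^{\rho bn}$ of them, all of duration less than $\tau n+1$. ∎

## 4 Simulating Subgroup Tests with Clustered Codes

### 4.1 Prescribing sizes of images

The next notion is a deterministic form of the image size problems of information theory [13].

**Definition 11.** A *profile* consists of a finite alphabet $\mathcal X$, natural numbers $c$ and $h$, maps $f_1,\dots,f_m:\mathcal X\to\mathbb F_2^c$, and integers $0\le a_i\le h$. We require $f_1=0$ and $a_1=0$.

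A set $Z\subseteq\mathcal X^n$, with $n\ge1$, is a *$\delta$-realization* of length $n$ if $|Z|\ge2^{(h-\delta)n}$ and, for all $i$ and $v$,
$$
|f_i(Z)|\le2^{(a_i+\delta)n},\qquad |Z\cap f_i^{-1}(v)|\le2^{(h-a_i+\delta)n}.
$$
It is an *exact realization* if it is a $0$-realization and each $f_i(Z)$ is an affine subspace of $\mathbb F_2^{cn}$.

Inner views will bound the fibers of the $f_i$. Outer views will bound their images, because many clusters must fit side by side.

**Construction 12.** The specification of a profile has letters $(\xi,u,(p_i)_i,(p'_i)_i)$, where
$$\xi\in\mathcal X,\qquad u\in\mathbb F_2^c,\qquad p_i\in\mathbb F_2^{a_i},\qquad p'_i\in\mathbb F_2^{h-a_i}.$$
Its views are
$$
F_0=u,\qquad F_i=(f_i(\xi)+u,\ p_i),\qquad G_0=\xi,\qquad G_i=(f_i(\xi),\ p'_i)\qquad(1\le i\le m).
$$

**Proposition 13.** *Let $\eta>0$ and let $n$ be large enough. If there is a clustered code of length $n$ with leak $\eta$ and size at least $2^{(c+h-\eta)n}$, then the profile has an $8\eta$-realization of length $n$.*

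*Proof.* Put $a_0=0$. The view $F_j$ has at most $2^{(c+a_j)n}$ values on words of length $n$. By (out), summing over the clusters $Q$,
$$
\sum_Q|F_j(Q)|\le2^{(c+a_j+\eta)n}.\tag{1}
$$
In particular, there are at most $2^{(c+\eta)n}$ clusters. By (in) for $G_1$, each has at most $2^{(h+\eta)n}$ elements.

Call a cluster large if it has at least $2^{(h-3\eta)n}$ elements. The other clusters contain at most $2^{(c+h-2\eta)n}$ elements in total, which is at most half of the code. So there are at least $2^{(c-2\eta)n-1}$ large clusters. By (1), one of them satisfies
$$
\sum_{j=0}^m2^{-a_jn}|F_j(Q)|\le2(m+1)2^{3\eta n}\le2^{4\eta n}.
$$

Let $Z=G_0(Q)$. By (in) for $G_0$, we have $|Z|\ge2^{(h-4\eta)n}$. By (in) for $G_i$, the fibers of $f_i$ in $Z$ have at most $2^{(h-a_i+\eta)n}$ elements. Finally, $F_0$ and $F_i$ determine $f_i(\xi)$, so
$$|f_i(Z)|\le|F_0(Q)|\,|F_i(Q)|\le2^{(a_i+8\eta)n}.\qquad∎$$

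**Proposition 14.** *If the profile has an exact realization of length $n_0$, then for every positive multiple $n$ of $n_0$ there is a clustered code of length $n$ with leak $0$ and size $2^{(c+h)n}$.*

*Proof.* A Cartesian power of the given realization is an exact realization $Z$ of length $n$. The inequalities of Definition 11 force $|Z|=2^{hn}$, and $f_i(Z)$ is a coset of a subspace $V_i$ of dimension $a_in$.

The elements of the code are the pairs $(\xi,u)\in Z\times\mathbb F_2^{cn}$, with one cluster for each $u$. Let $p'_i\in\mathbb F_2^{(h-a_i)n}$ be the index of $\xi$ within its fiber under $f_i$. Then every inner view is injective on each cluster.

Let $p_i=P_i(u)$, where $P_i:\mathbb F_2^{cn}\to\mathbb F_2^{a_in}$ is linear and injective on $V_i$. If $(\xi,u)$ and $(\xi',u')$ agree in $F_i$ with $i\ge1$, then $u+u'\in V_i\cap\ker P_i$, so $u=u'$. The same conclusion is immediate for $F_0$. ∎

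### 4.2 Realizations ⇔ finite actions

We write $x*y$ for the coordinatewise product of two vectors, and $[\![\phi]\!]\in\mathbb F_2$ for the truth value of a condition $\phi$.

**Construction 15.** Let $(S,K,\mathcal D)$ be a subgroup test and $q=|K|$. A *cell* is a tuple $(\kappa,x,y,z)$. Here $x,y,z\in\mathbb F_2^K$, and $\kappa\in\mathbb Z_q^K$ is a vector of colors such that
$$\{g\in K:\kappa_g=\kappa_1\}\in\mathcal D .$$
Consider the following functions of a cell, each with a *rate*.

| type | functions | rate |
|---|---|---|
| 0 | the zero function; $\kappa$, written in binary | $0$ |
| 1 | $x$; $\ y$; $\ z$; $\ x+y$; $\ x+z$; $\ z+x*y$ | $1$ |
| 2 | $x_g$, for each $g\in K$ | $1$ |
| 3 | $(x_g+y_{sg},\ x_1+y_s)$, for each $s\in S$ and $g\in K$ with $sg\in K$ | $1$ |
| 4 | $[\![\kappa_g=\kappa_1]\!]\,(x_g+x_1)$, for each $g\in K$ | $0$ |
| 5 | $\big([\![\kappa_g=j]\!]\,x_g\big)_{g\in K}$, for each $j\in\mathbb Z_q$ | $1/q$ |

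The letters of the *profile of the test* are the $q$-tuples of cells, and $h=3q$. Each function in the table gives one map $f_i$: apply it to the $q$ cells, and pad the result with zeros to a common length $c$. The integer $a_i$ is $q$ times its rate.

A word of length $n$ has $\nu=qn$ cells. We write it again as $(\kappa,x,y,z)$, where now $x,y,z\in\mathbb F_2^{[\nu]\times K}$.

**Proposition 16.** *From the test one can compute an integer $C\ge1$ with the following property. If its profile has a $\delta$-realization of length $n\ge1/\delta$, then there is an action on $qn$ points in which at most $C\delta n$ points fail.*

The proof (see Appendix B) has four steps. The sums of type 1 force the vectors $x,y,z$ to be close to a linear space. The product forces this space to be almost closed under $*$. Such a space essentially consists of independent bits copied to several coordinates. Types 2 to 5 then say that the pattern of copies is an action passing the test.

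The converse shows the intended meaning of the construction.

**Proposition 17.** *If there is a finite action in which every point passes the test, then its profile has an exact realization.*

*Proof.* Let the action have $n$ points. Join $t$ to $g\cdot t$ whenever $g\in K$ and $g\cdot t\ne t$. This graph has degree at most $q-1$, so it has a proper coloring by $\mathbb Z_q$. Take $q$ disjoint copies of the action, with cyclically shifted colors. We obtain an action on $[\nu]$, with $\nu=qn$, in which each color occurs $n$ times.

Let $\kappa_g(t)$ be the color of $g\cdot t$. Then $\kappa_g(t)=\kappa_1(t)$ if and only if $g\cdot t=t$, so the condition on cells holds. For $r\in\mathbb F_2^{[\nu]}$, put $\hat r(t,g)=r(g\cdot t)$. The vectors $\hat r$ form a space $W$ of dimension $\nu$, closed under $*$. Let $Z=\{\kappa\}\times W^3$, of size $2^{3\nu}$.

On $Z$, the functions of type 0 are constant, and $z+x*y$ maps onto $W$ with equal fibers. All the other functions are linear in $(x,y,z)$. It remains to check that the rank of each is $\nu$ times its rate.

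This is clear for types 1 and 2. In type 3, the first component at $t$ equals the second component at $g\cdot t$, so the rank is $\nu$. Type 4 vanishes. For $x=\hat r$, type 5 reveals exactly the values of $r$ on the points of color $j$, so its rank is $\nu/q$. ∎

## 5 Assembling the Reduction: Uncomputability

**Theorem 18.** *From a Turing machine $M$ one can compute a meager DTA $\mathcal A$, with two clocks and one letter, and rationals $r_0<r_1$ such that*
$$
M\text{ halts}\ \Longrightarrow\ \mathcal{BC}_2(L(\mathcal A))\ge r_1,\qquad M\text{ does not halt}\ \Longrightarrow\ \mathcal{BC}_2(L(\mathcal A))\le r_0 .
$$
*Consequently, no algorithm approximates the capacitive bandwidth of such automata within a given tolerance, and comparing it with a given rational is undecidable.*

*Proof.* Compute the test and $\lambda$ of Theorem 2. If no member of $\mathcal D$ contains the identity, then $M$ does not halt, and we output an automaton with a single word, $r_0=0$ and $r_1=1$. Otherwise, cells exist and all our alphabets are nonempty.

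Compute the profile of the test and the constant $C$ of Proposition 16. Put $\delta=\lambda/(2C)$ and $\eta=\delta/8$. Apply Sect. 3.3 to $\eta$ and the specification of this profile. Let $\mathcal A$ be the automaton of Lemma 5, and put
$$
r_1=(c+h)\,\frac b\tau,\qquad r_0=(c+h-\eta)\,\frac b\tau .
$$

If $M$ halts, Propositions 17, 14 and 10 give $\mathcal{BC}_2(L(\mathcal A))\ge r_1$.

Suppose that $M$ does not halt. By Proposition 16, a $\delta$-realization of length $n\ge1/\delta$ would give an action in which a fraction at most $C\delta<\lambda$ of the points fail. So there is no such realization. By Proposition 13, for large $n$, every clustered code with leak $\eta$ has size less than $2^{(c+h-\eta)n}$. Proposition 9 gives $\mathcal{BC}_2(L(\mathcal A))\le r_0$.

An approximation within $(r_1-r_0)/3$, or a comparison with $(r_0+r_1)/2$, would thus decide whether $M$ halts. ∎

**Corollary 19.**

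1. *Theorem 18 also holds with "normal" or "obese" in place of "meager".*
2. *It holds at every fixed rational precision $\varepsilon>0$, for automata whose constants are multiples of $\varepsilon/2$.*
3. *For every constant $\zeta$, no algorithm approximates $\mathcal{BC}_2$ within $\zeta$ on all meager two-clock DTA over arbitrary finite alphabets.*

*Proof.* (1) Add a branch that starts with an event at date $1$. Its words have an event at each positive integer date up to an integer duration. Between consecutive integer events, it allows one event at an arbitrary date in the normal case, and any number of events in the obese case. This needs one clock and preserves determinism. The bandwidth of the branch is respectively $\Theta(\log\frac1\varepsilon)$ and $\Theta(\frac1\varepsilon)$. Two of its words with the same duration are at distance at most $1$. So the branch adds at most $T$ words to a $2$-separated subset of $L_T$, and $\mathcal{BC}_2$ is unchanged.

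(2) Multiply all constants by $\varepsilon/2$, and $r_0,r_1$ by $2/\varepsilon$.

(3) In Construction 4, give each slot its own letter, and let all the slots of a frame share the same six time units. List simultaneous events in a fixed order. The two initial events use the letter of the spare slot. Lemmas 5 and 6 keep their proofs, since only events with the same letter are matched. Now $\tau=6$, so $r_1-r_0=\eta b/6$. By Lemma 7, we can choose $b$ to make this larger than $2\zeta$. ∎

## 6 Conclusion

The capacitive bandwidth of timed automata cannot be computed at a given precision. This is so even for meager automata, whose bandwidth at sufficiently fine precision is the logarithm of a computable algebraic number [7]. The restriction to small $\varepsilon$ in the positive results [7, 8] therefore cannot be removed.

Our theorem concerns the capacitive bandwidth, at a precision commensurable with the constants of the automaton. It rules out a uniform algorithm, and does not exhibit one automaton whose bandwidth is a noncomputable real. We do not know whether such an automaton exists, or whether one clock suffices for uncomputability. Finally, our codes choose the interval $[\alpha,\beta]$ from the whole message. It would be interesting to know whether the best rate of codes with bounded delay [19] is uncomputable too.

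## A Proofs on conjunctions

We first need a sparse hypergraph that meets every large product set.

**Lemma 20.** *Given $m$ and a rational $\gamma\in(0,1)$, one can compute $\Delta$ such that, for every $n\ge1$, there is a list of tuples in $[n]^m$ with two properties:*

- *each $t\in[n]$ occurs at most $\Delta$ times in each coordinate;*
- *each product $T_1\times\dots\times T_m$ with all $|T_j|\ge\gamma n$ contains at least $n$ members of the list.*

*Proof.* Put $D=\lceil8(m+1)(2/\gamma)^m\rceil$ and $\Delta=\lceil2D/\gamma\rceil$. Draw $Dn$ tuples uniformly and independently.

A product with all sides at least $\gamma n/2$ contains on average at least $8(m+1)n$ of them. By Chernoff's bound, it contains fewer than $n$ with probability at most $e^{-(m+1)n}$. There are at most $2^{mn}$ products. So for some outcome, each of these products contains at least $n$ tuples.

In each coordinate, at most $\gamma n/2$ values occur more than $\Delta$ times. Delete all tuples with such an entry. Removing these values from a set $T_j$ of size at least $\gamma n$ leaves at least $\gamma n/2$ values. Hence the remaining list has both properties. ∎

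*Proof of Lemma 7.*

**Parameters.** Choose integers $B\ge1$ and $k$ with $|\mathcal Y|\le2^B$ and $k\ge2/\eta$. Put $\gamma=1/(2Bk+2)$ and take $\Delta$ from Lemma 20. For a multiple $P$ of $3Bk$, put
$$
\ell=\frac{P^2}{3Bk},\qquad b=k\ell,\qquad\text{so that } P^2=3Bb .
$$
Take any $P$ large enough that
$$
\ell\ge5\qquad\text{and}\qquad m\Delta\,2^mP\log(P^2+1)\le\ell.\tag{2}
$$
By Bertrand's postulate, there are distinct primes $p_1,\dots,p_m$ in $(P,2^mP]$. An integer between $1$ and $P^2$ is divisible by at most one of them.

**The graph.** For each $j\in[m]$, a tag contains a *checksum* $\chi_j\in\{0,1\}^\ell$ and $\Delta$ *registers* $v_{j,1},\dots,v_{j,\Delta}\in\{0,1\}^{P^2}$. Two symbols with blocks $\omega,\omega'\in\mathcal Y^b$ are joined in $H$ if, for some $j$ and some $e\in[\Delta]$, both of the following hold:

- $(F_j(\omega),\chi_j)\ne(F_j(\omega'),\chi'_j)$;
- the Hamming distance between $v_{j,e}$ and $v'_{j,e}$ is divisible by no $p_i$ with $i\ne j$.

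**Proof of (b).** This is a rank argument in the style of [15, 18, 2]. Split the set into at most $2^{\ell n}$ parts, according to the word of checksums $\chi_i$. Inside a part, adjacency can only come from an index $j\ne i$. So any two distinct words of the part have a register whose two values are at a distance not divisible by $p=p_i$.

Over $\mathbb F_p$, consider the matrix
$$
A(v,v')=1-\operatorname{dist}(v,v')^{p-1},\qquad v,v'\in\{0,1\}^{P^2}.
$$
An entry is $1$ if $p$ divides the distance, and $0$ otherwise. Each column is a polynomial of degree less than $p$ in the bits of $v$. Hence $\operatorname{rank}A\le(P^2+1)^p$.

A word has $m\Delta n$ registers. The words of one part index an identity submatrix of the Kronecker power $A^{\otimes m\Delta n}$. By (2), the part has at most $(P^2+1)^{pm\Delta n}\le2^{\ell n}$ elements. The whole set therefore has at most $2^{2\ell n}\le2^{\eta bn}$ elements.

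**Proof of (a): checksums.** For $\omega\in\mathcal Y^{bn}$, regard $F_j(\omega)$ as a word of $n$ blocks, over an alphabet of size at most $2^{Bb}$. We assign a word of $n$ checksums to each such word, so that distinct words, together with their checksums, differ in at least $\gamma n$ positions.

This can be done greedily. At most $2^n2^{Bb\gamma n}$ earlier words differ from the current one in fewer than $\gamma n$ positions. Each excludes at most $2^n2^{\ell\gamma n}$ words of checksums. The number of excluded choices is at most
$$2^{(2+\gamma(Bk+1)\ell)n}=2^{(2+\ell/2)n}<2^{\ell n}.$$

**Proof of (a): registers.** Take the list of Lemma 20. For each member $(t_1,\dots,t_m)$, choose an independent, uniformly random hash function $\mathcal Y^{bn}\to\{0,1\}^{P^2}$. For each $j$, reserve for this member one of the registers $v_{j,\cdot}$ at position $t_j$, and write the hash of $\omega$ in it. Set unused registers to zero. This defines $E(\omega)$.

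Suppose that $\omega$ and $\omega'$ differ in all views. Let $T_j$ be the set of positions where their pairs $(F_j,\chi_j)$ differ. Then $|T_j|\ge\gamma n$, so $T_1\times\dots\times T_m$ contains at least $n$ members of the list. The probability that all their hash functions agree on $\omega$ and $\omega'$ is at most $2^{-P^2n}=2^{-3Bbn}$. There are at most $2^{2Bbn}$ pairs $(\omega,\omega')$. So we can fix the hash functions such that this happens for no pair.

For each pair, some member $(t_1,\dots,t_m)\in T_1\times\dots\times T_m$ now gives two hash values at a distance between $1$ and $P^2$. Choose $j$ such that no $p_i$ with $i\ne j$ divides this distance. The two symbols at position $t_j$ are joined in $H$. ∎

## B Proofs on realizations

### B.1 Tools from additive combinatorics

For subsets $A,B$ of a finite vector space over $\mathbb F_2$, let $\mathsf E(A,B)$ be the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$. The Cauchy–Schwarz inequality gives $\mathsf E(A,B)^2\le\mathsf E(A,A)\,\mathsf E(B,B)$.

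**Theorem 21** ([27, Sect. 2.5] and [17]). *There is an absolute constant $C_0$ with the following property. If $A\neq\emptyset$, $Q\ge2$ and $\mathsf E(A,A)\ge|A|^3/Q$, then there is a subspace $W$ with $|W|\le|A|$, one of whose cosets contains at least $|A|/Q^{C_0}$ elements of $A$.*

Indeed, the Balog–Szemerédi–Gowers theorem gives $A'\subseteq A$ with $|A'|\ge|A|/Q^{O(1)}$ and $|A'+A'|\le Q^{O(1)}|A'|$. The polynomial Freiman–Ruzsa theorem [17] covers $A'$ by $Q^{O(1)}$ cosets of a subspace of size at most $|A'|$.

We also use the fact that slice rank is at most linear in analytic rank [1, 12], in the following form.

**Theorem 22** ([23, Thm. 1.2]). *Let $\Phi:U\times V\to Y$ be a bilinear map between finite vector spaces over $\mathbb F_2$ that vanishes on a fraction at least $2^{-s}$ of the pairs. Put $k=5s+4\log(s+1)+29$. Then there are subspaces $U'\subseteq U$ and $V'\subseteq V$ of codimension at most $k$ such that $\Phi(U'\times V')$ spans a space of dimension at most $k$.*

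### B.2 Spaces almost closed under products

For a map $\varphi:J\to I\cup\{\bot\}$, let $W_\varphi=\{r\circ\varphi: r\in\mathbb F_2^I\}\subseteq\mathbb F_2^J$, with the convention $r(\bot)=0$. The next lemma is related to Kneser's theorem for products of codes [25]. We give a direct proof.

**Lemma 23.** *Let $W^-\subseteq W^+\subseteq\mathbb F_2^J$ be subspaces such that $v*v'\in W^+$ for all $v,v'\in W^-$. Put $k=\dim W^+-\dim W^-$. Then there is a map $\varphi:J\to I\cup\{\bot\}$ with $|I|=\dim W^-$ and $\dim(W_\varphi\cap W^-)\ge|I|-4k$.*

*Proof.* Choose $I\subseteq J$ such that restriction to $I$ is an isomorphism from $W^-$ to $\mathbb F_2^I$. Let $(e_i)_{i\in I}$ be the basis of $W^-$ that restricts to the unit vectors. For $j\in J$, consider the column $c_j=(e_i(j))_{i\in I}$. Call it *heavy* if it has at least two nonzero entries. We claim that the heavy columns span a space of dimension at most $4k$.

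Fix a partition $I=I_1\sqcup I_2$ and write $c_j=(c_j^1,c_j^2)$. For $i\in I_1$ and $i'\in I_2$, the product $e_i*e_{i'}$ lies in $W^+$ and vanishes on $I$. The vectors of $W^+$ vanishing on $I$ form a space of dimension $k$. So the matrix with these products as rows has rank at most $k$. Its columns are the tensors $c_j^1\otimes c_j^2$.

Choose among these tensors a basis of their span. Let $E_1$ and $E_2$ be spanned by the first and second factors of the basis elements. Both have dimension at most $k$. Call $c_j$ *split* if $c_j^1\ne0$ and $c_j^2\ne0$. For a split column, $c_j^1\otimes c_j^2$ is a nonzero element of $E_1\otimes E_2$, so $c_j\in E_1\oplus E_2$. Thus the split columns span a space of dimension at most $2k$.

A uniformly random partition splits each heavy column with probability at least $1/2$. So some partition splits at least half of a maximal independent set of heavy columns. This proves the claim.

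Let $\varphi(j)=i$ if $c_j$ is the $i$-th unit vector, and $\varphi(j)=\bot$ otherwise. If $r\in\mathbb F_2^I$ is orthogonal to all heavy columns, then $\sum_ir(i)e_i=r\circ\varphi$. These $r$ form a space of dimension at least $|I|-4k$. ∎

### B.3 Proof of Proposition 16

Let $Z$ be a $\delta$-realization of length $n\ge1/\delta$. Put
$$\nu=qn,\qquad N=2^\nu,\qquad R=2^{\delta n}\ge2 .$$
Then $|Z|\ge N^3/R$. A function of rate $a$ takes at most $RN^a$ values on $Z$, and its fibers have at most $RN^{3-a}$ elements.

All constants in $O(\cdot)$ can be computed from the test. Call a subset of $Z$ *dense* if it has at least $N^3/R^{O(1)}$ elements. We will pass to dense subsets a bounded number of times.

**Step 1: a linear space.** Pass to a dense subset on which $\kappa$ is constant. Next, discard the values of $x$ whose fiber has less than half of the average size. The remaining set is dense. Let $A$ and $B$ be its sets of values of $x$ and $y$. Each $x\in A$ occurs in at least $N^2/R^{O(1)}$ elements.

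Since $z$ takes at most $RN$ values, at least $N^2/R^{O(1)}$ pairs $(x,y)$ occur. In particular, $|A|\ge N/R^{O(1)}$. The sums of these pairs take at most $RN$ values, so $\mathsf E(A,B)\ge N^3/R^{O(1)}$ by Cauchy–Schwarz. As $\mathsf E(B,B)\le(RN)^3$, we obtain $\mathsf E(A,A)\ge|A|^3/R^{O(1)}$.

Theorem 21 gives a subspace $W$ with $|W|\le RN$ and a coset containing at least $N/R^{O(1)}$ elements of $A$. Hence
$$\dim W=\nu+O(\delta n),$$
and $x$ lies in one coset of $W$ on a dense subset.

This property spreads by the following observation. *Suppose that, on a dense set, one of the three vectors $x,y,z$, call it $u$, lies in one coset of $W$. Let $\psi$ be a function of the other two such that $u+\psi$ takes at most $RN$ values. Then $\psi$ lies in one coset of $W$ on a dense subset.*

To see this, note that the other two vectors take at most $R^2N^2$ joint values. Discard those whose fiber has less than half of the average size. Each remaining joint value occurs with at least $N/R^{O(1)}$ values of $u$. It therefore produces this many values of $u+\psi$, all in one coset of $W$. Different cosets $\psi+W$ produce different cosets. So $\psi$ meets at most $R^{O(1)}$ cosets, and we keep the most frequent one.

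Apply the observation with $(u,\psi)$ equal to $(x,y)$, then $(x,z)$, then $(z,x*y)$. We obtain a dense set $Z'$ on which
$$x\in x_0+W,\qquad y\in y_0+W,\qquad x*y\in x_0*y_0+W$$
for some $x_0,y_0$. The pairs $(x,y)$ occurring in $Z'$ form a fraction at least $R^{-O(1)}$ of $(x_0+W)\times(y_0+W)$.

Let $f$ be a function of type 2, 3, 4 or 5, with rate $a$. Since $\kappa$ is now fixed, $f$ is a linear map of $(x,y)$. The density of the pairs gives
$$|f(W\times W)|/R^{O(1)}\le|f(Z')|\le|f(W\times W)|.$$
The bounds on images and fibers give $N^a/R^{O(1)}\le|f(Z')|\le RN^a$. Therefore
$$
\dim f(W\times W)=a\nu+O(\delta n).\tag{3}
$$

**Step 2: products.** For uniform $x\in x_0+W$ and $y\in y_0+W$, the product $x*y$ lies in one fixed coset of $W$ with probability at least $R^{-O(1)}$. For fixed $x$, the map $y\mapsto x*y \bmod W$ is linear. So its fibers in $y_0+W$ are no larger than its kernel in $W$. Using this for $y$ and then for $x$, we get
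$$\Pr_{v,v'\in W}\,[\,v*v'\in W\,]\ge R^{-O(1)}.$$

Apply Theorem 22 to the map $(v,v')\mapsto v*v'\bmod W$ on $W\times W$. Let $W^-=U'\cap V'$, and let $W^+$ be spanned by $W$ and the products of pairs of elements of $W^-$. Then $W^-\subseteq W\subseteq W^+$, and their dimensions differ by $O(\delta n)$.

**Step 3: permutations.** Lemma 23 gives $\varphi:[\nu]\times K\to I\cup\{\bot\}$ with $|I|=\nu+O(\delta n)$. The spaces $W$ and $W_\varphi$ have a common subspace of codimension $O(\delta n)$ in both. By (3), for each $f$ of types 2 to 5,
$$
\operatorname{rank}\big((r,r')\mapsto f(r\circ\varphi,\ r'\circ\varphi)\big)=a\nu+O(\delta n).\tag{4}
$$

For type 2, this rank is the number of values of $\varphi(\cdot,g)$ in $I$. Add or remove $O(\delta n)$ elements of $I$ so that $|I|=\nu$. Each $\varphi(\cdot,g)$ still takes $\nu-O(\delta n)$ values in $I$. So it agrees with a bijection $\pi_g:[\nu]\to I$ outside $O(\delta n)$ points.

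Replace each $\varphi(\cdot,g)$ by $\pi_g$. This changes $O(\delta n)$ coordinates of each linear map in (4), so (4) remains true. Identify $I$ with $[\nu]$ so that $\pi_1$ is the identity. Define an action on $[\nu]$ by $s\cdot t=\pi_s(t)$ for $s\in S$.

**Step 4: the test.** We now use (4) for the three remaining types.

*Type 3.* The kernel is given by $r(t)=r'(\pi_st)$ and $r(\pi_gt)=r'(\pi_{sg}t)$ for all $t$. Thus $r$ determines $r'$, and the only condition on $r$ is to be constant on the cycles of
$$\theta=\pi_s^{-1}\pi_{sg}\pi_g^{-1}.$$
The rank is $2\nu$ minus the number of these cycles. So $\theta$ has $\nu-O(\delta n)$ cycles, and moves $O(\delta n)$ points. Hence all but $O(\delta n)$ points $t$ satisfy $\pi_{sg}t=s\cdot\pi_gt$ whenever $s\in S$ and $g,sg\in K$. For such $t$, induction on the length of $g$ gives
$$
\pi_gt=g\cdot t\qquad\text{for all }g\in K.\tag{5}
$$
When $g$ starts with $s^{-1}$, the induction uses the pair $g,sg$ in the reverse direction.

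*Type 4.* The coordinates of the map are the forms $r(\pi_gt)+r(t)$, for the points $t$ with $\kappa_g(t)=\kappa_1(t)$. The nonzero ones correspond to edges of nontrivial cycles of $\pi_g$. Dropping one edge from each complete cycle leaves an independent family containing at least half of them. Since the rank is $O(\delta n)$, all but $O(\delta n)$ points satisfy
$$
\kappa_g(t)=\kappa_1(t)\ \Longrightarrow\ \pi_gt=t\qquad\text{for all }g\in K.\tag{6}
$$

*Type 5.* The rank is the size of
$$I_j=\{\pi_gt:\ t\in[\nu],\ g\in K,\ \kappa_g(t)=j\}.$$
These $q$ sets cover $[\nu]$, since $t\in I_{\kappa_1(t)}$. Their sizes sum to $\nu+O(\delta n)$. So all but $O(\delta n)$ points lie in exactly one of them. Such a point satisfies
$$
\pi_gt=t\ \Longrightarrow\ \kappa_g(t)=\kappa_1(t)\qquad\text{for all }g\in K.\tag{7}
$$

By (5), (6) and (7), all but $O(\delta n)$ points satisfy
$$\{g\in K:g\cdot t=t\}=\{g\in K:\kappa_g(t)=\kappa_1(t)\}.$$
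The right-hand side belongs to $\mathcal D$ by the definition of a cell. Hence at most $O(\delta n)$ points fail the test. ∎
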